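\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3.2cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{\bf Exact enumeration of simplicial triangulations of surfaces by tight decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte showed in 1962 that the generating function of rooted simplicial triangulations of the sphere is a rational function of the series $\rho=1+z\rho^4$.
We prove that the same is true on every closed orientable surface, and that on every non-orientable surface the generating function is algebraic.
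More generally, maps on a fixed surface with prescribed lower bounds on their girth and edge-width have an algebraic generating function.
This covers simple maps, flag triangulations and polyhedral maps.

The method extends the tight decomposition of Budd \& Zonneveld from cycles parallel to a boundary to short walks in arbitrary homotopy classes, which may cross.
It expresses the constrained generating functions rationally in the unconstrained ones.
As a by-product, the distance-dependent $k$-point functions of maps are algebraic for every $k$ and on every surface.
\end{abstract}

\section{Introduction}

\subsection{Counting triangulations of a surface}

Surfaces in this paper are compact and connected, but need not be orientable.
A \emph{simplicial triangulation} of a closed surface $S$ is a simplicial complex homeomorphic to $S$.
It is \emph{rooted} if one of its flags (a vertex in an edge in a triangle) is distinguished.
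Let $s_n(S)$ be the number of isomorphism classes of rooted simplicial triangulations of $S$ with $n$ vertices.
Equivalently, there are $n!\,s_n(S)/(12(n-\chi(S)))$ complexes homeomorphic to $S$ on the vertex set $\{1,\ldots,n\}$.
The enumeration of maps began with Tutte's solution \cite{Tutte} for the sphere,
\begin{equation}\label{eq:tutte}
\sum_{n\geq4}s_n(S^2)\,z^n=z^3\big(2\rho^2-\rho^3-1\big),\qquad \rho=1+z\rho^4 .
\end{equation}
Since $z=(\rho-1)/\rho^4$, this is a rational function of $\rho$.

If loops and multiple edges are allowed, the theory extends to all surfaces.
On orientable surfaces the generating functions are then rational in the planar parameters, as found by Bender \& Canfield \cite{BC91} and Gao \cite{Gao} and later explained by topological recursion \cite{Eynard}.
Short \emph{contractible} cycles can be removed by substitution, as they are in the plane \cite{BG14,Budd}.
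For instance, Fusy \& L\'ev\^eque \cite{FL} obtain $(\rho-1)/(4-3\rho)^2$ for rooted triangulations of the torus whose universal cover is simplicial.

Short \emph{non-contractible} cycles are the obstacle.
The usual way around them is to show that they are rare, which gives asymptotic formulas \cite{BGR,BGRW,FKMS} but no exact ones.
The only exact result on $s_n(S)$ beyond \eqref{eq:tutte} that we know of is that of Gao \& Wang \cite{GW} for the projective plane.
Already for the torus, the available numbers come from exhaustive generation \cite{SL}, and to our knowledge the generating function was not known to be algebraic.
We settle this question for all surfaces.

\subsection{Maps without short cycles}

A \emph{map} on $S$ is a graph with at least one edge, embedded in $S$ so that all faces are open disks, and considered up to homeomorphism.
A \emph{flag} is an edge with a choice of end and of side, and a \emph{rooted} map has a distinguished flag.
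Loops and pairs of parallel edges count as cycles.
The \emph{girth} of a map is the least length of a cycle, and its \emph{edge-width} is the least length of a non-contractible cycle.
A map is \emph{$h$-irreducible} if it has girth at least $h$ and every cycle of length $h$ bounds a face.
For $S\neq S^2$, the simplicial triangulations are the maps of girth $3$ in which all faces have degree $3$.

\subsection{Generating functions}

Fix $D\geq1$.
We give weight $x$ to each edge, $t$ to each vertex and $q_j$ to each face of degree $j$, where $q_j=q_\infty$ for all $j>D$.
Generating functions then belong to
\[
\cR=\Q[t,q_1,\ldots,q_D,q_\infty][\![x]\!],
\]
and are called \emph{algebraic} if they are algebraic over $\Q(x,t,\mathbf q)$.
We use freely that algebraic series remain so under differentiation, substitution and compositional inversion.
When $q_\infty=0$ we also need the two planar parameters $\sR,\sS\in x\cR$ defined by
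\begin{equation}\label{eq:RS}
\sS=x\sum_{j=1}^Dq_j\,[w^0]\Big(w+\sS+\frac{\sR}{w}\Big)^{j-1},\qquad
\sR=xt+x\sum_{j=1}^Dq_j\,[w^{-1}]\Big(w+\sS+\frac{\sR}{w}\Big)^{j-1}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:simplicial}
If $S$ is a closed orientable surface, then $\sum_ns_n(S)z^n\in\Q(\rho)$.
If $S$ is non-orientable, this series is algebraic.
\end{theorem}

The second statement is a special case of the following.

\begin{theorem}\label{thm:general}
Let $S\neq S^2$ be a closed surface and let $h,d\geq1$.
The generating function of rooted maps on $S$ with girth at least $h$ and edge-width at least $d$ is algebraic.
So is that of rooted $h$-irreducible maps with edge-width at least $d$.
Both statements also hold for bipartite maps.
\end{theorem}

Several classical families are obtained by specialization.
Recall that a triangulation is \emph{flag} if it is $3$-irreducible, and that a map is \emph{polyhedral} if it is $3$-connected and has face-width at least $3$.

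\begin{corollary}\label{cor:families}
On each closed surface $S\neq S^2$ the following families of rooted maps have algebraic generating functions:
simple maps, by vertices and edges; flag triangulations, by vertices; and polyhedral maps of face-width at least any given number, by edges.
\end{corollary}

An algebraic series in one variable has coefficients that satisfy a linear recurrence with polynomial coefficients.
So for fixed $S$ the numbers $s_1(S),\ldots,s_n(S)$ can be computed in $O(n)$ arithmetic operations.

The proof controls distances as well as cycles.
The planar two-point function \cite{BDG} and the three-point function of planar quadrangulations \cite{BG08} are known explicitly.
For more points we obtain the following.

\begin{theorem}\label{thm:kpoint}
Let $S$ be any closed surface, $k\geq2$, and fix integers $(d_{ij})_{1\leq i<j\leq k}$.
The generating function of maps on $S$ with $k$ distinguished flags, whose vertices are at graph distances $d_{ij}$ from each other, is algebraic.
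If $S$ is orientable and $q_\infty=0$, it belongs to $\Q(x,t,\mathbf q,\sR,\sS)$.
\end{theorem}

\subsection{Idea of the proofs}

Our starting point is the way Budd \& Zonneveld \cite{BZ} compute the Weil--Petersson volumes of hyperbolic surfaces with \emph{tight} boundaries, a notion they take from the work of Bouttier, Guitter \& Miermont on maps \cite{BGM}.
They do not parametrize the tight surfaces.
They cut an arbitrary surface along the extreme shortest cycle parallel to each boundary, and observe that being extreme and shortest is a separate condition on each side of the cut.
The resulting identity is then read backwards: the tight surfaces are all surfaces minus those that can be cut.

The cycles in \cite{BZ} never cross, whereas ours do.
Cutting along one short cycle turns the others into arcs, so arcs and cycles have to be treated together.
We call a map with boundary \emph{tight} if none of its short geodesics, in any homotopy class, runs through its interior.
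To a general map with boundary we attach a \emph{profile}, which records the lengths of its short homotopy classes.
There are finitely many profiles, and they behave well under gluing, much like the states in dynamic programming on tree decompositions \cite{Courcelle}.
Cutting along an extreme geodesic gives an equation for each non-tight profile, and the tight one is found by subtraction.
These equations are linear in the most complicated unknowns, except for disks and annuli.
Those two cases are handled separately.

Two other ingredients are borrowed.
Contractible cycles are removed by the substitution of Bouttier \& Guitter \cite{BG14}, used in higher genus by Budd \cite{Budd}.
Algebraicity of the unconstrained series is deduced from Tutte's equations by Popescu's theorem, a known alternative (see \cite{NY}) to the method of Bousquet-M\'elou \& Jehanne \cite{BMJ}.

\subsection{Discussion}

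Theorem~\ref{thm:simplicial} determines the form of the answer, but we have not computed the rational functions.
The linear systems that produce them are large even for the torus.
It would be interesting to know their denominators, and whether they obey a recursion in the genus.

Our maps are rooted or labeled, and we do not count them up to isomorphism.
The method also does not forbid contractible cycles that are longer than the permitted faces, because such cycles can overlap in two-dimensional patterns.
In particular it says nothing about $4$-connected planar maps.

\subsection{Outline}

Section~\ref{sec:decomp} introduces profiles and proves the decomposition.
In Section~\ref{sec:genfun} we solve the resulting equations.
Section~\ref{sec:closed} returns to closed surfaces and contains the proofs of the results stated above.

\section{Decomposition of maps along shortest walks}\label{sec:decomp}

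An integer $d\geq1$ is fixed throughout.
To treat bipartite maps, one equips every graph below with a proper $2$-coloring and glues only along matching colors.
We point out the few places where this changes anything.

\subsection{Pieces and their profiles}

A \emph{type} is a surface $\Sigma$ with non-empty boundary, together with finitely many \emph{corners} on $\partial\Sigma$, at least one on each component.
The corners make $\partial\Sigma$ a disjoint union of cycles, whose lengths we call \emph{perimeters}.
A \emph{piece} of type $\Sigma$ is a finite graph $P$ embedded in $\Sigma$ that has $\partial\Sigma$ as a subgraph and whose faces are open disks.
Vertices and edges off $\partial\Sigma$ are \emph{inner}.
The weight $w(P)$ is the product of the weights of the faces, inner vertices and inner edges.
Pieces are counted up to homeomorphisms that fix $\partial\Sigma$ pointwise, so they have no automorphisms.
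We write $Z_\Sigma\in\cR$ for their total weight.

By a \emph{class} we mean a homotopy class of paths between two given corners, or a free homotopy class of oriented closed curves.
Constant curves give the \emph{trivial} classes.
Let $\ell_P(\alpha)$ be the least length of a walk of $P$ in the class $\alpha$.
A walk between corners is \emph{inner} if it meets $\partial\Sigma$ only at its two ends and uses no boundary edge.
A closed walk is inner if it avoids $\partial\Sigma$.
A non-trivial class $\alpha$ is \emph{active} if $\ell_P(\alpha)<d$ and at least one of its shortest walks is inner.

The \emph{profile} of $P$ consists of the function $\min(\ell_P,d)$ and the set of active classes, up to homeomorphisms fixing $\partial\Sigma$.
Let $X_\pi$ be the total weight of the pieces with profile $\pi$, so that
\begin{equation}\label{eq:total}
\sum_\pi X_\pi=Z_\Sigma .
\end{equation}
A piece is \emph{tight} if it has no active class.
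In a tight piece every shortest walk of length less than $d$ in a non-trivial class lies in $\partial\Sigma$, since any excursion into the interior would be a shortest walk in its own class.
Hence all tight pieces of a given type have the same profile.

A \emph{pattern} is a non-empty finite graph $H$ without isolated vertices, embedded in $\Sigma$ with all its edges in the interior and meeting $\partial\Sigma$ only in corners.
Cutting along $H$ produces types $\Sigma_1,\ldots,\Sigma_m$, the \emph{regions} of $H$.
A piece $P$ containing $H$ induces pieces $P_1,\ldots,P_m$ on them, and any pieces on the regions can be glued back.
If $H$ has $e(H)$ edges and $v(H)$ inner vertices, then
\begin{equation}\label{eq:weights}
w(P)=x^{e(H)}t^{v(H)}w(P_1)\cdots w(P_m).
\end{equation}
Patterns in closed surfaces are defined in the same way.
By the classification of surfaces, there are finitely many patterns with a given number of edges, up to homeomorphisms fixing the boundary.

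\subsection{Tight decomposition}

Each non-trivial class $\alpha$ has an associated cover $\Sigma_\alpha$ of $\Sigma$ and one or two \emph{sides}.
\begin{itemize}
\item For a class of paths, $\Sigma_\alpha$ is the universal cover, with chosen lifts $\tilde v\neq\tilde v'$ of the endpoints such that paths from $\tilde v$ to $\tilde v'$ project into $\alpha$. The sides are the two boundary edges at $\tilde v$.
\item For a closed class, $\Sigma_\alpha$ is the cover whose fundamental group is generated by $\alpha$. Its interior is an open annulus or M\"obius strip, and the sides are its ends.
\end{itemize}
Suppose that $\alpha$ is active in $P$.
Let $G_\alpha\subset\Sigma_\alpha$ be the union of the lifts of all shortest walks in $\alpha$ that are inner.
Here we take lifts from $\tilde v$ to $\tilde v'$, respectively closed lifts that represent the generator.
The graph $G_\alpha$ is finite; in the closed case this uses that $\alpha$ generates a subgroup of finite index in its centralizer, because $\pi_1(\Sigma)$ is free.
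For a side $\sigma$, let $O_\sigma$ be the component of $\operatorname{int}\Sigma_\alpha\setminus G_\alpha$ adjacent to $\sigma$.
The edges of $G_\alpha$ incident with $O_\sigma$ project to a pattern $H_P(\alpha,\sigma)\subset P$, which we call a \emph{frontier} of $\alpha$.

\begin{proposition}\label{prop:decomp}
Each type has finitely many profiles.
Let $\pi$ be a non-tight profile, and select some of its active classes (at least one) by any criterion that is invariant under homeomorphisms fixing the boundary.
Then $X_\pi$ is a finite $\Q$-linear combination of terms
\begin{equation}\label{eq:term}
x^{e(H)}t^{v(H)}X_{\pi_1}\cdots X_{\pi_m}.
\end{equation}
In each term, $H$ is a frontier of a selected class in some piece of profile $\pi$, and $\pi_1,\ldots,\pi_m$ are the profiles that this piece induces on the regions of $H$.
\end{proposition}

Every term is divisible by $x$.
As an example, let $\Sigma$ be a disk of perimeter $2$ and let $d=2$.
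A piece is tight when no inner edge joins the two corners, and there is one other profile.
Calling their weights $X_0$ and $X_1$, and cutting along the leftmost such edge, we get $X_1=xX_0(X_0+X_1)$.
Together with \eqref{eq:total} this gives $X_0=Z_\Sigma/(1+xZ_\Sigma)$.

The proof of the proposition takes up the next three subsections.

\subsection{Finiteness of the set of profiles}

\begin{lemma}\label{lem:finite}
Each type $\Sigma$ has finitely many profiles.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\Sigma$ and $d$.
We first bound the number of classes with $\ell_P<d$.

Take a maximal family of pairwise disjoint inner closed walks of length less than $d$ that lie in distinct non-trivial classes.
Thicken each walk to a subsurface and add to it the complementary components that are disks.
Since no walk is contractible, these subsurfaces are disjoint and none is a disk.
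No component of the complement of their union is a disk either.
So at most $|\chi(\Sigma)|$ of them have negative Euler characteristic, and the others are annuli or M\"obius strips.
The cores of the latter are disjoint simple curves, and thus fall into a bounded number of isotopy classes.
A cycle in an annulus or M\"obius strip winds at most twice, so each corresponding walk winds at most $2d$ times around the core.
Hence the family has bounded size.

Let $U$ consist of the corners and of the vertices of this family.
Choose a spanning forest of $P$ with exactly one vertex of $U$ in each tree.
Contracting the trees turns the other edges into simple arcs with ends in $U$ and disjoint interiors.
By Euler's formula these arcs lie in a bounded number of homotopy classes.
A walk of length less than $d$ between points of $U$ is homotopic to a product of fewer than $d$ of them.
This bounds the number of classes with a walk of length less than $d$ through $U$.
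By maximality, any other non-trivial class with $\ell_P<d$ is represented in the family.

Now choose a shortest walk in each class with $\ell_P<d$, taking it inner when the class is active.
The profile can be read off from these walks.
Their union is an embedded graph of bounded size, for which there are finitely many possibilities up to homeomorphism.
\end{proof}

\subsection{Extreme shortest walks}

We use the following standard uncrossing argument, which for cycles is the one in \cite[Section~2.3]{BZ}.

\begin{lemma}\label{lem:uncross}
In an embedded graph, consider a finite non-empty family of shortest paths between two boundary points of a simply connected surface, each meeting the boundary only at its ends.
Alternatively, consider such a family of shortest essential cycles in an annulus.
Then the edges of the family incident with the outer complementary component on a given side again form a shortest path, respectively a shortest essential cycle.
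\end{lemma}
\begin{proof}
By induction it suffices to treat two curves $c,c'$, of length $\ell$ say.
Let $E$ and $E'$ be the sets of edges of $c\cup c'$ incident with the outer components on the two sides.
Each of these sets separates the sides, so it contains a curve of the required kind.
An edge in $E\cap E'$ lies on both $c$ and $c'$, because each of them separates the sides.
Thus $|E|+|E'|\leq2\ell$, and both sets are shortest curves.
\end{proof}

\begin{lemma}\label{lem:frontier}
A frontier of a class of paths is the image of a single inner shortest walk in that class.
A frontier of a closed class is connected, avoids $\partial\Sigma$, carries a non-contractible closed walk and has at most $5d^3$ edges.
If $\Sigma_\alpha$ is orientable, it is the image of a single shortest walk.
\end{lemma}
\begin{proof}
The walks making up $G_\alpha$ have no repeated vertices in $\Sigma_\alpha$.
For closed classes this holds because a closed walk representing the generator contains a cycle of odd winding number, and such a cycle winds exactly once.
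So Lemma~\ref{lem:uncross} gives the result unless $\operatorname{int}\Sigma_\alpha$ is a M\"obius strip.

In that case fix one cycle $c$ of $G_\alpha$ representing the generator, of length $\ell=\ell_P(\alpha)<d$.
All other such cycles meet $c$.
Thus $G_\alpha$ is connected, and $O_\sigma$ is an annulus bounded by one closed walk that winds twice.
It remains to bound the number of edges in this walk.

Cutting along $c$ gives a half-open annulus $Y$ whose boundary has length $2\ell$.
Each excursion from $c$ of another shortest cycle is a simple arc in $Y$, and is homotopic to one of at most $(2\ell)^2$ boundary paths.
Fix such a boundary path and lift the excursions homotopic to it to the universal cover of $Y$.
They become shortest paths with common ends.
By Lemma~\ref{lem:uncross} they all lie in the closed disk cut off by a single path of length at most $\ell$ in their union.
The interior of this disk does not meet the preimage of $O_\sigma$.
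So every edge incident with $O_\sigma$ lies on $c$ or on one of these extreme paths, and there are at most $\ell+4\ell^3$ such edges.
\end{proof}

The next lemma prevents the regions from growing without bound.
Write $L(\Sigma)$ for the largest perimeter of $\Sigma$.

\begin{lemma}\label{lem:size}
Every region $\Sigma'$ of a frontier satisfies $\chi(\Sigma')\geq\chi(\Sigma)$.
If equality holds, then $L(\Sigma')\leq\max(L(\Sigma),10d^3)$.
\end{lemma}
\begin{proof}
Let $N$ be a regular neighborhood of the union of the frontier $H$ and the boundary components it touches.
Identify the regions with the components of $\Sigma\setminus N$, and let $Y$ be the union of $N$ and all regions other than $\Sigma'$.
Then $Y$ is connected and $\chi(\Sigma)=\chi(\Sigma')+\chi(Y)$.

For a closed class, $Y$ carries a non-contractible curve, so $\chi(Y)\leq0$.
Each boundary component of $\Sigma'$ is either a component of $\partial\Sigma$ or runs along $H$, so the bound on $L(\Sigma')$ follows from Lemma~\ref{lem:frontier}.

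For a class of paths, $H$ is the image of a shortest walk $a$.
Now $Y$ has at least two boundary circles.
So $\chi(Y)\leq0$, with equality only if $Y$ is a collar of the component $\partial_0$ of $\partial\Sigma$ that contains the ends of $a$.
Assume this is so.
If $a$ visits an inner vertex twice, the closed subwalk in between is non-contractible, since $a$ is shortest.
It then separates $\Sigma'$ from $\partial_0$, and the new boundary component has length at most $2d$.
Otherwise $a$ is a simple arc that bounds a disk in $Y$ together with an arc $b$ of $\partial_0$.
The new boundary component is obtained from $\partial_0$ by replacing $b$ with $a$, and $|a|\leq|b|$.
\end{proof}

\subsection{Gluing profiles}

\begin{lemma}\label{lem:glue}
Let $P$ be a piece containing a pattern $H$.
The profiles of $P_1,\ldots,P_m$ determine the profile of $P$, as well as the number of pairs $(\alpha,\sigma)$ with $\alpha$ selected and $H_P(\alpha,\sigma)=H$.

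For a map containing a pattern $H$ in a closed surface, they determine the minimum with $d$ of the edge-width and of each distance between vertices of $H$.
\end{lemma}
\begin{proof}
Put $K=H\cup\partial\Sigma$.
Applying a homeomorphism to some $P_i$ changes $P$ by a homeomorphism that fixes $K$.
We may therefore assume that the truncated lengths and the active classes of the $P_i$ are given exactly, and not merely up to homeomorphism.

An \emph{itinerary} is either a sequence of edges of $K$ and of active path classes of the regions, fitting together end to end, or a single active closed class of a region.
It has a length and a homotopy class, both determined by our data, and it is realized by a walk of that length.
Conversely, take a shortest walk of length less than $d$ in a non-trivial class.
Its excursions from $K$, or the whole walk if it avoids $K$, are inner walks of regions and are shortest in their classes there.
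So the walk realizes an itinerary.
It follows that $\ell_P(\alpha)$, when less than $d$, is the least length of an itinerary in $\alpha$.
Whether a walk is inner also depends only on its itinerary.
This determines the profile of $P$, and the same argument proves the statement on closed surfaces.

Fix an active class $\alpha$ and a side $\sigma$, and let $\tilde H$ be the preimage of $H$ in $\Sigma_\alpha$.
The itineraries of the inner shortest walks determine the graph $G'$ formed by the edges of $G_\alpha$ in $\tilde H$.
They also determine which lifts of regions contain an edge of $G_\alpha$ in their interior; call those \emph{occupied}.
Let $O'$ be the component of $\operatorname{int}\Sigma_\alpha\setminus G'$ adjacent to $\sigma$.
If $H_P(\alpha,\sigma)\subset H$, then $O'=O_\sigma$, so $O'$ meets no occupied lift.
Conversely, if $O'$ meets no occupied lift, then it is disjoint from $G_\alpha$ and equals $O_\sigma$.
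The frontier is then the projection of the edges of $G'$ incident with $O'$.
So our data decide whether $H_P(\alpha,\sigma)=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Finiteness is Lemma~\ref{lem:finite}.
Let $a(\pi)\geq1$ be the number of pairs $(\alpha,\sigma)$ with $\alpha$ selected.
Then $a(\pi)X_\pi$ counts the pieces of profile $\pi$ together with such a pair.

Label the frontier by numbering its $e$ edges and choosing a flag on each, which can be done in $e!\,4^e$ ways.
By Lemma~\ref{lem:frontier}, finitely many labeled patterns $H$ arise up to homeomorphism.
A homeomorphism that preserves a labeled pattern fixes the boundaries of all its regions, up to isotopy.
So the pieces containing a given labeled pattern are in bijection with the tuples $(P_1,\ldots,P_m)$ of pieces on its regions.
Using \eqref{eq:weights} and Lemma~\ref{lem:glue} we get
\[
X_\pi=\frac1{a(\pi)}\sum_H\frac{x^{e(H)}t^{v(H)}}{e(H)!\,4^{e(H)}}\sum_{\pi_1,\ldots,\pi_m}n(H,\pi_1,\ldots,\pi_m)\,X_{\pi_1}\cdots X_{\pi_m}.
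\]
Here $n$ is the number of selected pairs with frontier $H$ if the glued profile is $\pi$, and $n=0$ otherwise.
\end{proof}

\section{Generating functions of pieces}\label{sec:genfun}

\subsection{Rationality}

Let $\mathbb F$ be the field generated by $x$, $t$ and all the series $Z_\Sigma$.
When we deal with orientable surfaces, only orientable types are needed here.

\begin{proposition}\label{prop:rational}
For every profile $\pi$ we have $X_\pi\in\mathbb F$.
\end{proposition}

The proof remains valid when some of the face weights are set to zero.
Call a series \emph{known} if it lies in $\mathbb F\cap\cR$.
We will use the following observation repeatedly.
Suppose that finitely many series in $\cR$ satisfy a square linear system with known coefficients, whose matrix is unitriangular modulo $x$.
Then they are known, by Cramer's rule.

In each of the three cases below the system has one equation per profile.
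The equation for a tight profile is always \eqref{eq:total}.
The other profiles mostly get an equation from Proposition~\ref{prop:decomp} in which each term \eqref{eq:term} has at most one factor that is not already known.
We call such an equation \emph{linear}.
Modulo $x$ it reads $X_\pi\equiv0$.

\subsection{Disks}

We use induction on the perimeter $p$.
Consider an active class of length $\ell$ between two corners whose distance along the boundary is $a\leq p/2$, so that $\ell\leq a$.
Its frontiers are simple paths, which cut $\Sigma$ into disks of perimeters $\ell+a$ and $\ell+p-a$.
There are three possibilities.
\begin{itemize}
\item If $\ell<a$, we call the class a \emph{shortcut}. Both perimeters are less than $p$. Selecting the shortcuts shows that every profile with a shortcut has known weight.
\item If $\ell=a<p/2$, the first perimeter is less than $p$. Selecting these classes gives a linear equation.
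\item If $\ell=a=p/2$, we call the class a \emph{diameter}.
\end{itemize}
In a piece without shortcuts, all lengths less than $d$ are boundary distances.
So it remains to treat the profiles whose active classes are all diameters, and such a profile is determined by the antipodal pairs that they join.

Suppose there are at least two such pairs.
Cut along a frontier $c$ between $v$ and $v^*$, and let $c'$ be an inner shortest path joining another pair $u,u^*$.
Let $y$ be the first vertex of $c'$ on $c$.
We claim that the part of $c'$ from $u$ to $y$ represents a shortcut in its region.
If not, we can replace it by a path of the same length along the boundary of that region.
This path runs along $\partial\Sigma$ to $v$, say, and then along $c$ to $y$.
We obtain a shortest path from $u$ to $u^*$ whose part from $v$ to $u^*$ is inner.
That part represents an active class which is not a diameter, a contradiction.
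Starting from $u^*$ shows that the other region has a shortcut too.
So all factors in \eqref{eq:term} are known, and hence so is $X_\pi$.

Finally suppose that there is exactly one pair $v,v^*$, and write $p=2m$ with $m<d$.
Let $\mathcal D$ be the set of profiles in which $v$ and $v^*$ are at distance $m$.
All other profiles have a shortcut, so by \eqref{eq:total} the total weight $X_{\mathcal D}$ of $\mathcal D$ is known.
Let $\mathcal A\subset\mathcal D$ consist of the profiles in which the class from $v$ to $v^*$ is active.
Cut a piece with profile in $\mathcal A$ along the frontier of this class on a fixed side.
The two parts $P_1$ (on that side) and $P_2$ have profiles in $\mathcal D$.
In addition, $P_1$ has no active class between two corners on the cut, a condition that defines a subset $\mathcal D'\subset\mathcal D$.

Conversely, glue any two such pieces.
The seam is a shortest path in each of them, so no excursion from it can shorten it.
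It is therefore a shortest path of the result, and by the condition on $P_1$ it is the frontier.
Hence
\begin{equation}\label{eq:diskextra}
\sum_{\pi\in\mathcal A}X_\pi=x^mt^{m-1}X_{\mathcal D}\sum_{\pi\in\mathcal D'}X_\pi .
\end{equation}
We take this as the equation for the profile under consideration.
All other profiles in $\mathcal A$ have been dealt with above, so the system is unitriangular modulo $x$.
This proves Proposition~\ref{prop:rational} for disks.

\subsection{Annuli}

Let the boundary components $\partial_1,\partial_2$ have perimeters $p,p'$.
We use induction on $p+p'$.
Let $\alpha$ be the class of the core and put $\lambda=\ell_P(\alpha)\leq\min(p,p')$.
Two elementary facts will be needed.
\begin{enumerate}
\item[(a)] In a graph in the annulus whose shortest essential cycles have length $\mu$, a closed walk that winds $m\geq1$ times has length at least $m\mu$. If equality holds, each of its edges lies on a shortest essential cycle contained in the walk.
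\item[(b)] Let $e$ be a walk with ends on an essential cycle $c$, homotopic to a non-backtracking walk of length $s>0$ along $c$. Continuing $e$ along $c$ gives a closed walk that winds some number $m\geq1$ of times and has length $m|c|+|e|-s$.
\end{enumerate}
Fact (a) follows by splitting the walk into cycles, each of which winds at most once.
It shows in particular that $\alpha$ is active whenever one of its powers is.

\medskip\noindent\emph{Active classes of paths.}
If the class joins $\partial_1$ to $\partial_2$, all regions of its frontiers are disks, so the profile has known weight.
Otherwise both ends lie on $\partial_1$, say.
Let $a$ be the shortest walk that forms a frontier, and let $K=a\cup\partial_1$.
Let $\mu\leq p$ be the least length of an essential cycle in $K$.
By Lemma~\ref{lem:uncross} there is such a cycle $c$ that is closest to $\partial_2$.

No edge of $K$ lies between $c$ and $\partial_2$.
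Indeed, such an edge would belong to an excursion $e$ of $a$ from $c$.
Since $a$ is shortest, we have $|e|\leq s$ in (b).
By (a), every edge of $e$ would then lie on an essential cycle of $K$ of length $\mu$, contrary to the choice of $c$.

So the regions are disks and one annulus with perimeters $\mu\leq p$ and $p'$, and we get a linear equation.
If $a$ is strictly shorter than the homotopic walk along $\partial_1$, we again call its class a shortcut.
Then $\mu<p$ by (b) and (a), so the profile has known weight.

\medskip\noindent\emph{The core class.}
If $\alpha$ is active, its frontiers are cycles of length $\lambda$, and the regions are annuli with perimeters $(p,\lambda)$ and $(\lambda,p')$.
Selecting $\alpha$ gives a linear equation unless $\lambda=p=p'$.
It shows that the weight is known if $\lambda<\min(p,p')$.

\medskip
At most one non-tight profile is left.
It has $\lambda=p=p'<d$, the class $\alpha$ is active, and no class of paths is active.
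Let $\mathcal D$ be the set of profiles with $\lambda=p$.
If $\lambda<p$, a shortest essential cycle is inner, or has an excursion from $\partial_1$ to $\partial_2$, or has an excursion that represents a shortcut.
In each case the profile has known weight, so the total weight $X_{\mathcal D}$ of $\mathcal D$ is known.

Let $\mathcal A\subset\mathcal D$ consist of the profiles in which $\alpha$ is active.
Let $\mathcal D'\subset\mathcal D$ consist of those in which neither $\alpha$ nor any class of paths from $\partial_2$ to $\partial_2$ is active.
Cut a piece with profile in $\mathcal A$ along the frontier of $\alpha$ on the side of $\partial_1$.
By (a) and (b), the part $P_1$ containing $\partial_1$ has its profile in $\mathcal D'$.
The other part has its profile in $\mathcal D$.
Conversely, glue two such pieces.
By (a) and (b), no excursion from the seam is shorter than the homotopic walk along the seam, so the result has $\lambda=p$.
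By the condition on $P_1$, the seam is the frontier.
Hence
\[
\sum_{\pi\in\mathcal A}X_\pi=\frac{(xt)^p}{p}\,X_{\mathcal D}\sum_{\pi\in\mathcal D'}X_\pi ,
\]
where $p$ in the denominator counts the choices of a first corner on the seam ($p/2$ in the bipartite setting).
This equation completes the system in the same way as \eqref{eq:diskextra}.

\subsection{The other types}

Let $\Sigma$ have Euler genus $\gamma$ and $b$ boundary components, so that $\chi(\Sigma)=2-\gamma-b$.
We use lexicographic induction on $(\gamma,b)$.
The Euler genera of the regions of a pattern add up to at most $\gamma$.
Together with Lemma~\ref{lem:size}, this shows that no region of a frontier has a larger pair than $(\gamma,b)$.

At most one region has the same pair.
This is clear if $\gamma>0$.
If $\gamma=0$ and $b\geq3$, the complement of two such regions would be connected and have at least two boundary circles.
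This would give $\chi(\Sigma)\leq2\chi(\Sigma)$, which is false.

Now consider all types with the pair $(\gamma,b)$ and with perimeters at most $\max(L(\Sigma),10d^3)$.
They are finite in number.
By Lemma~\ref{lem:size}, selecting all active classes gives a linear equation for each of their non-tight profiles, and this system is closed.
The proof of Proposition~\ref{prop:rational} is complete.\qed

\subsection{Unconstrained pieces}

It remains to identify the field $\mathbb F$.

\begin{proposition}\label{prop:totals}
Every $Z_\Sigma$ is algebraic.
If $\Sigma$ is orientable and $q_\infty=0$, then $Z_\Sigma\in\Q(x,t,\mathbf q,\sR,\sS)$.
The first statement also holds in the bipartite setting.
\end{proposition}

Let $W_{S,k}(u_1,\ldots,u_k)$ count maps on a closed surface $S$ with $k$ distinct marked faces, each carrying a distinguished flag.
The $i$th marked face has weight $u_i^{\deg}$ instead of its usual weight, and the one-vertex map is included in $W_{S^2,1}$.
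We quote two results.
\begin{itemize}
\item If $S$ is orientable and $q_\infty=0$, every coefficient of $W_{S,k}$ in $u_1,\ldots,u_k$ belongs to $\Q(x,t,\mathbf q,\sR,\sS)$ \cite[Chapter~3]{Eynard}.
Indeed, after substituting $1/u_i=w_i+\sS+\sR/w_i$, the planar formulas and topological recursion give rational functions of the $w_i$ over this field.
\item (Popescu \cite[Theorem~1.4]{Popescu}.) Consider polynomial equations whose coefficients are algebraic power series in $v_1,\ldots,v_n$.
Suppose they have a solution in formal power series in which the $i$th unknown depends only on $v_1,\ldots,v_{n_i}$.
Then they have a solution in algebraic power series with the same property.
\end{itemize}

\begin{proof}
We first show that $W=W_{S,k}$ is algebraic, by induction on $k$ plus the Euler genus of $S$.
Temporarily write $q_j=a_j+by^j$ with $a_j=0$ for $j>D$, and put $u=u_1$.
Delete the distinguished edge of the first marked face, as in \cite{BC86}.
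If an unmarked face of degree $j$ lies on its other side, the two faces merge into one of degree at least $j-1$.
This leads to Tutte's equation
\begin{equation}\label{eq:tutteeq}
W=A+x\bigg(BW+\sum_{j=1}^Da_ju^{2-j}\Big(W-\sum_{i<j-1}W_iu^i\Big)+buy\,\frac{yW_*-uW}{y-u}\bigg),
\end{equation}
where $W_i=[u^i]W$ and $W_*=W|_{u=y}$.

For $(S,k)=(S^2,1)$ we have $A=t$ and $B=u^2W$.
Otherwise $B=2u^2W_{S^2,1}(u)$ accounts for bridges that cut off a planar part with no other marked face.
The series $A$ collects the remaining cases, in which the deletion merges two marked faces, disconnects the map in another way, or removes a handle or a crosscap.
These involve only series that come earlier in the induction, through products, derivatives, divided differences and identifications of variables.
So $A$ and $B$ are algebraic when $(S,k)\neq(S^2,1)$.

Write $W=\sum_{i<D}W_iu^i+u^DW'$ and clear denominators in \eqref{eq:tutteeq}.
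We obtain a polynomial equation in the unknowns $W_0,\ldots,W_{D-1},W_*,W'$, of which only $W'$ may depend on $u$.
It has a unique solution of this kind: setting $u=y$ forces $W_*=W|_{u=y}$, and then $W$ is determined order by order in $x$.
By Popescu's theorem this solution is algebraic.
We may now set $y=1$.
In the bipartite setting all degrees are even, and the same argument applies with divided differences taken in $u^2$.

Next let $\Sigma$ have perimeters $p_1,\ldots,p_k$ with sum $p$, and let $S$ be obtained by capping its boundaries.
Sort the maps counted by $[u_1^{p_1}\cdots u_k^{p_k}]W_{S,k}$ according to the pattern $K$ formed by the boundaries of the marked faces.
This writes the coefficient as a finite sum of terms $x^{e(K)}t^{v(K)}\prod Z_{\Sigma'}$, the product being over the unmarked regions.
The patterns that consist of $k$ disjoint cycles, one for each marked face, contribute a positive multiple of $(xt)^pZ_\Sigma$.

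For any other $K$, each $\Sigma'$ has total perimeter at most $p$.
If it equals $p$, then $\Sigma'$ is the only unmarked region and $K$ has $p$ edges but fewer than $p$ vertices, so that $\chi(\Sigma')>\chi(\Sigma)$.
By induction on $(p,-\chi(\Sigma))$, each $Z_\Sigma$ is thus a polynomial in $x^{\pm1}$, $t^{\pm1}$ and the coefficients of the series $W$.
Only orientable surfaces occur if $\Sigma$ is orientable.
Both claims follow.
\end{proof}

\section{Maps on closed surfaces}\label{sec:closed}

\subsection{Proof of Theorem~\ref{thm:kpoint}}

Take $d$ larger than all $d_{ij}$.
The edges of the $k$ flags form one of finitely many patterns, and the flags rule out symmetries of the pattern.
So the maps with a given flagged pattern correspond to tuples of pieces on its regions.
By Lemma~\ref{lem:glue}, the condition on the distances is a condition on the profiles of these pieces.
The generating function is therefore a polynomial in $x$, $t$ and the $X_\pi$, and Propositions~\ref{prop:rational} and~\ref{prop:totals} apply.\qed

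\subsection{Proof of Theorem~\ref{thm:general}}

We may assume that $D\geq h$, and that $d\geq h$ in the first statement and $d>h$ in the second, since the other hypothesis already implies this bound on the edge-width.
Let $F_h$ and $I_h$ count the maps on $S$ of edge-width at least $d$ that have girth at least $h$, respectively are $h$-irreducible.
Here maps are unrooted and have an extra weight $1/|\mathrm{Aut}|$, so the rooted series are obtained by applying $4x\,\partial/\partial x$.

The series $4x\,\partial F_1/\partial x$ counts maps with a distinguished flag, and $2jq_j\,\partial F_1/\partial q_j$ counts those in which the flag lies in a face of degree $j\leq D$.
Use the edge of the flag as pattern in the first case.
Use the boundary of the face in the second, leaving the face itself empty.
As in the previous proof, Lemma~\ref{lem:glue} shows that both series are polynomials in $x$, $t$, $\mathbf q$ and the $X_\pi$.
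Hence
\begin{equation}\label{eq:base}
\frac{\partial F_1}{\partial x},\ \frac{\partial F_1}{\partial q_1},\ \ldots,\ \frac{\partial F_1}{\partial q_D}\in\mathbb F(\mathbf q),
\end{equation}
and these derivatives are algebraic.

We now remove the short contractible cycles following \cite{BG14,Budd}, checking that the edge-width is unaffected.
Let $h<d$.
In a map on $S$ of edge-width at least $d$, or in a piece whose type is a disk, each cycle of length $h$ bounds a unique closed disk.
We call it an \emph{$h$-disk}.

\begin{lemma}\label{lem:subst}
Consider maps on $S\neq S^2$ of girth at least $h$ and edge-width at least $d>h$.
Erasing the interiors of the maximal $h$-disks is a bijection onto the $h$-irreducible maps of edge-width at least $d$ in which each face of degree $h$ is equipped with a piece of girth at least $h$.
The same holds for pieces whose type is a disk of perimeter greater than $h$.
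\end{lemma}
\begin{proof}
We first show that two $h$-disks with overlapping interiors lie in a common one.
Let $C,C'$ be their boundaries.
If these share at most one vertex, the disks are nested.
Otherwise, close each excursion of $C'$ from $C$ by the shorter arc of $C$.
With at most one exception the resulting cycles have length at most $h$, and so are contractible.
The exceptional one is contractible as well, because $C$ and $C'$ are.
Hence $C\cup C'$ lies in a disk, which contains both $h$-disks.
In this disk, consider the outer cycle of $C\cup C'$ and the cycle around a face of $C\cup C'$ inside both $h$-disks.
An edge on both of these cycles lies on both $C$ and $C'$, so their lengths add up to at most $2h$.
Thus the outer cycle has length $h$.

So the maximal $h$-disks have disjoint interiors, and erasing these interiors leaves an $h$-irreducible map of edge-width at least $d$.

Conversely, take an $h$-irreducible map.
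Its faces of degree $h$ are bounded by cycles, and we fill them with pieces of girth at least $h$.
An inner path of such a piece between two distinct corners is at least as long as either boundary arc between them, since it forms a cycle with the other arc.
So closed walks can be pushed out of the pieces without getting longer, and the edge-width is unchanged.

Now take a cycle that enters a piece without being contained in it.
Replace one of its excursions by either boundary arc, adding edge sets modulo $2$.
The two results differ by the boundary of the piece, so one of them is non-empty.
It contains a cycle that is no longer than the original and has fewer edges inside pieces.
Iterating shows that the girth is at least $h$.

Finally, each filled face lies in a maximal $h$-disk, and these have disjoint interiors.
So the boundaries of the maximal $h$-disks belong to the irreducible map, where they bound faces.
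The maximal $h$-disks are therefore exactly the filled faces.
\end{proof}

Let $Z_p^{(h)}$ be the weight of the pieces of girth at least $h$ on a disk of perimeter $p\geq h$, and put $Y_h=Z_h^{(h)}$.
Since $Y_h\equiv q_h$ modulo $x$, the substitution $q_h\mapsto Y_h$ is an automorphism of $\cR$.
Let $q_h\mapsto\psi_h$ be its inverse.
An $h$-irreducible map without faces of degree $h$ is just a map of girth greater than $h$.
So Lemma~\ref{lem:subst} gives, for $h<d$ and $p>h$,
\begin{equation}\label{eq:subst}
I_h=F_h\big|_{q_h\mapsto\psi_h},\qquad F_{h+1}=I_h\big|_{q_h=0},\qquad Z_p^{(h+1)}=\Big(Z_p^{(h)}\big|_{q_h\mapsto\psi_h}\Big)\Big|_{q_h=0}.
\end{equation}
The series $Z_p^{(1)}$ are algebraic by Proposition~\ref{prop:totals}.
By induction, all $Z_p^{(h)}$ and $\psi_h$ are algebraic.
By \eqref{eq:base} and the chain rule, so are the derivatives of $F_h$ and $I_h$ with respect to $x,q_1,\ldots,q_D$.
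In the bipartite setting one skips the odd values of $h$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Simple maps are the maps of girth at least $3$, and flag triangulations are the $3$-irreducible maps with only triangular faces.
The radial construction identifies maps with $2$-colored quadrangulations, and changes the number of rootings by a factor $2$.
A map is polyhedral exactly when its quadrangulation is $4$-irreducible, and its face-width is half the edge-width of the quadrangulation \cite[Section~5.5]{MT}.
In each case we specialize the weights in Theorem~\ref{thm:general}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simplicial}}

The sphere is covered by \eqref{eq:tutte} and the non-orientable surfaces by Theorem~\ref{thm:general}.
So let $S\neq S^2$ be orientable, and take $D=d=3$ and $q_\infty=0$.
Then \eqref{eq:RS} becomes
\begin{equation}\label{eq:RS3}
\sS=x\big(q_1+q_2\sS+q_3(\sS^2+2\sR)\big),\qquad \sR=x\big(t+q_2\sR+2q_3\sR\sS\big).
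\end{equation}
By \eqref{eq:base} and Proposition~\ref{prop:totals}, the derivatives of $F_1$ lie in the fraction field of the ring $A=\Q[x,t,\mathbf q,\sR,\sS]$.

We need to know that their denominators survive a substitution.
Since $\sR,\sS\in xA$, we have $A=\Q[t,\mathbf q]+xA$, and hence $\cR$ is the $x$-adic completion of $A$.
It is therefore faithfully flat over the localization $(1+xA)^{-1}A$ \cite[Theorem~8.14]{Matsumura}.
So an element of $\cR$ that lies in the fraction field of $A$ belongs to this localization.
Its denominator can thus be taken in $1+xA$, and remains non-zero when elements of $\cR$ are substituted for $q_1$ and $q_2$.

By \eqref{eq:subst}, $F_3$ is obtained from $F_1$ by substituting for $q_1$ and $q_2$ series in $x,t,q_3$ that make $Z_1^{(1)}$ and $Z_2^{(1)}$ vanish.
We now compute these series.
Write $W_p=[u^p]W_{S^2,1}$.
Inspecting the boundary of the marked face gives
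\[
W_1=xtZ_1^{(1)},\qquad W_2=xt^2+(xt)^2Z_2^{(1)}+x^2t\big(Z_1^{(1)}\big)^2 .
\]
On the other hand, the planar solution \cite[Section~3.1]{Eynard} reads $uW_{S^2,1}(u)=t/w-q_3\sR^2/w^2$ for $1/u=w+\sS+\sR/w$, from which
\[
W_1=t\sS-q_3\sR^2,\qquad W_2=t(\sS^2+\sR)-2q_3\sS\sR^2 .
\]
After the substitution we therefore have $\sS=q_3\sR^2/t$ and $\sR=xt+q_3^2\sR^4/t^2$.
In other words,
\[
\sR=xt\,\rho(z),\qquad z=x^3tq_3^2 .
\]
Equations \eqref{eq:RS3} are linear in $q_1$ and $q_2$.
They show that the substituted values lie in the field $\Q(x,t,q_3,\rho)$, which is closed under $\partial/\partial x$.
By the chain rule, $4x\,\partial F_3/\partial x$ lies in this field as well.

A triangulation with $n$ vertices has weight $t^{\chi(S)}z^{n-\chi(S)}$.
Hence $\sum_ns_n(S)z^n$ belongs to $\Q(x,t,q_3,\rho)=\Q(\rho)(x,q_3)$.
Since $x$ and $q_3$ are algebraically independent over $\Q(\!(z)\!)$, it belongs to $\Q(\rho)$.\qed

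\end{document}
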